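# Vortex rings in fast collisions of superfluid unitary Fermi clouds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the head-on collision of two superfluid unitary Fermi clouds in a harmonic waveguide, within the three-dimensional order-parameter equation. Simulations by Wen *et al.* [J. Phys. B **48**, 175301 (2015)] indicated that the boxlike density peak of such a collision is made of vortex rings. We prove that the rings form in the limit of a large cloud speed $u$, and we count and locate them. At early times and for every interaction strength, all but an arbitrarily small fraction of the $4mu^2t/\pi\hbar$ fringes in the box carry a ring. The rings are born where the transverse Laplacian of the pressure changes sign, at $\sqrt{2/5}$ of the cloud radius in the Thomas-Fermi limit. At all later times, except possibly the multiples of one period, they extend up to both fronts. For tight confinement we obtain an explicit equation for their radii throughout the box.

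## I. Introduction

The unitary Fermi gas has no interaction length of its own, which makes it a clean system for studying nonlinear superfluid flow [1]. Vortices and solitary waves [2], rarefaction waves [3] and shock waves [4] have all been observed in it. An ordinary fluid smooths a shock by viscosity. A superfluid can instead produce a train of dark solitons, which in three dimensions may break into vortices.

Joseph *et al.* [4] collided two clouds, observed a density peak with steep sides, and fitted it with a viscous model. Dispersive descriptions followed [5,6], and the front speed was proposed as a test between the two [7]. Wen *et al.* [8] then simulated the three-dimensional (3D) order-parameter equation. They found that the peak fills with vortex rings, attributed the rings to the transverse instability, and identified the front speed with the speed at which the rings spread.

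Rings also appear in simulations of merging Bose condensates [9], where their number grows with the number of fringes [10]. Their seeding by geometry rather than noise has been suggested [11], and they can make a shock look dissipative [12]. Analytical work covers the linear instability of planar solitons and wave trains [13]. Enciso and Peralta-Salas [14] proved that vortex creation occurs in the Gross-Pitaevskii equation, for specially constructed data. We know of no proof that a collision creates rings, and of no derivation of their number or radius.

In this work we give such a proof and derivation for fast collisions. We keep the full transverse dynamics, with any ratio of chemical potential to trap frequency. Two ideas are borrowed. One is averaging over a fast phase, as in multiphase geometric optics [15]. The other is that two waves produce phase singularities where their amplitudes are equal [16]. The new step is to show that the interaction makes one cloud dominate near the axis and the other farther out.

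Section II describes the model and states the results. Section III proves them, and Sec. IV concludes.

## II. Collision of two clouds

### A. Theoretical description

As in Ref. [8], the pair order parameter obeys

$$i\hbar\partial_t\Psi_s=\Big[-\frac{\hbar^2\nabla^2}{4m}+m\omega_\perp^2r^2+2\mu(n)\Big]\Psi_s,\qquad \mu(n)=\xi\frac{\hbar^2}{2m}(3\pi^2n)^{2/3},\tag{1}$$

where $n=2|\Psi_s|^2$, $\mathbf r=(x,y)$, and $\xi$ is the Bertsch parameter. We omit the weak axial trap. We measure time in $1/\omega_\perp$ and length in $\ell=\sqrt{\hbar/2m\omega_\perp}$, and rescale the amplitude. This gives

$$i\partial_t\psi=\big(H-\tfrac12\partial_z^2\big)\psi+F(\psi),\qquad H=\tfrac12(-\nabla_\perp^2+r^2),\qquad F(\psi)=|\psi|^{4/3}\psi.\tag{2}$$

Integrals without a measure, and the norms $\|\cdot\|_q$, refer to the transverse plane.

For a pair chemical potential $\mu_\perp>1$, the transverse ground state $\phi(r)>0$ minimizes $\int[\phi K\phi+\frac35\phi^{10/3}]$, where $K=H-\mu_\perp$. Its equation, line density and pressure are

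$$K\phi+\phi^{7/3}=0,\qquad \nu=\int\phi^2,\qquad P=\tfrac25\phi^{10/3}.\tag{3}$$

We start from two vortex-free clouds that do not overlap,

$$\psi(\mathbf r,z,0)=\phi(r)\big[\chi(-Z)e^{ikz}+\chi(Z)e^{-ikz}\big],\qquad Z=z/k.\tag{4}$$

The envelope $\chi$ is smooth, has compact support in $[0,\infty)$, and satisfies $0\le\chi\le1$. Each cloud has speed $u=k\ell\omega_\perp$. Its length is proportional to $k$, so the collision time and the effect of the interaction stay finite as $k\to\infty$.

For an observation time $t$ we consider two shapes:

- *Flat-topped* clouds have $\chi=1$ on $[\delta,2t]$, where $0<\delta<t$ is the width of the leading edge.
- *Bell-shaped* clouds have $\chi(Z)=\chi_1(Z/\Lambda)$, where $\chi_1(Y)=\chi_1(2-Y)$ is positive exactly on $(0,2)$. They overlap completely at $t=\Lambda$.

The solution is axially symmetric. We count a *vortex ring* for each simple loop in the $(r,z)$ half-plane on which $\psi\neq0$ and the phase winds by $\pm2\pi$. Different loops must enclose nonoverlapping regions. Each region then contains a circle of zeros around the axis and one net quantum of circulation.

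The fringe spacing is $\pi/k$, so an interval $J$ of the variable $Z$ contains $k^2|J|/\pi$ fringes. We say that $J$ is *filled* if, for all sufficiently large $k$, the number of rings in it satisfies

$$\mathcal N(J)\ge k^2|J|/\pi-C,\tag{5}$$

with $C$ independent of $k$.

### B. Main results

We show below that the line density, averaged over one fringe, converges uniformly as $k\to\infty$ to

$$\nu\big[\chi^2(t-Z)+\chi^2(t+Z)\big].\tag{6}$$

For flat-topped clouds this is a box of height $2\nu$ on $|Z|\le t-\delta$.

Let $r_*$ be a radius at which $\nabla_\perp^2P$ changes sign from negative to positive. Such a radius always exists. With $R_\perp=\sqrt{2\mu_\perp}$ the Thomas-Fermi (TF) radius, it can be chosen so that

$$r_*/R_\perp\to\sqrt{2/5}\qquad(\mu_\perp\to\infty).\tag{7}$$

**Theorem.**

**(i) Birth of the rings.** Fix any $\mu_\perp>1$ and a small $\epsilon>0$. There is $t_0>0$ such that, for flat-topped clouds and $t\le t_0$, both intervals $\epsilon t\le|Z|\le t-\delta$ are filled with rings of radius within $\epsilon$ of $r_*$. The circulation has one sign for $Z>0$ and the opposite sign for $Z<0$. For bell-shaped clouds with any fixed $\chi_1$ and small enough $\Lambda$, the same holds at $t=\Lambda$ on $\epsilon t\le|Z|\le(1-\epsilon)t$.

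**(ii) Rings behind the fronts.** Fix any $\mu_\perp>1$. There is $t_r\in(0,\infty]$ with the following property. For every $t>0$ that is not a multiple of $t_r$, there is $\eta\in(0,t)$ such that both intervals $t-\eta\le|Z|\le t-\delta$ are filled, for all flat-topped clouds with $\delta<\eta$.

**(iii) Tight confinement.** Fix any $t>0$ with $t\notin\pi\mathbb Z$, and a compact interval $J\subset(-t,t)\setminus\pi\mathbb Z$. For flat-topped clouds with $\mu_\perp-1$ and $\delta$ small enough, $J$ is filled.

For sharp edges, parts (i) and (iii) give a ring on nearly all of the $2k^2t/\pi$ fringes of the box. In laboratory units this number is $4mu^2t/\pi\hbar$.

Part (ii) establishes, for fast collisions, that the ring region expands at the speed of the density front, as argued in Ref. [8]. By Eq. (6) that speed is $u$, whatever the density.

A viscous shock would behave differently. In the effective 1D model of Refs. [4,8], with sound speed $c_s$, the compression ratio $\rho$ and front speed $c_f$ satisfy

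$$\rho c_f=u+c_f,\qquad \tfrac57c_s^2(\rho^{7/5}-1)=u(u+c_f).$$

Hence $c_f/u\to0$ for fast viscous collisions. In our regime the rings therefore do not make the front dissipative. The clouds interpenetrate, as in the 1D dispersive piston problem at high speed [17].

## III. Transition from a soliton train to vortex rings

### A. Envelope equations

Let $V=a_+e^{i\theta}+a_-e^{-i\theta}$, and let $\langle\cdot\rangle$ denote the mean over $\theta$. The function $G=\frac35\langle|V|^{10/3}\rangle$ depends only on $|a_+|$ and $|a_-|$. Therefore

$$F_\pm:=\langle e^{\mp i\theta}F(V)\rangle=\frac{\partial G}{\partial\bar a_\pm}=g(|a_\pm|,|a_\mp|)\,a_\pm,$$

with the real function $g(\alpha,\beta)=\partial_\alpha G(\alpha,\beta)/2\alpha$. Since $G$ is a mean over a circle of radius $\alpha$, the divergence theorem gives

$$g(\alpha,\beta)=\frac{5}{3\pi\alpha^2}\int_{|\zeta|<\alpha}|\beta+\zeta|^{4/3}\,d^2\zeta ,\qquad \zeta\in\mathbb C.$$

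This is even and strictly convex in $\beta$, so

$$g(\alpha,\beta)>g(\alpha,0)=\alpha^{4/3}\qquad(\beta>0).\tag{8}$$

In particular $\kappa:=g(1,1)=2^{7/3}\Gamma(13/6)/[\sqrt\pi\,\Gamma(8/3)]\approx2.05$.

The envelope equations are

$$i(\partial_t\pm\partial_Z)a_\pm=Ka_\pm+F_\pm,\qquad a_\pm|_{t=0}=\chi(\mp Z)\phi.\tag{9}$$

Each transverse slice of $a_\pm$ moves along a line $Z\mp t=\text{const}$, and on it obeys a 2D Schrödinger equation with a real potential. Hence

$$\|a_\pm(Z,t)\|_2^2=\nu\chi^2(t\mp Z).\tag{10}$$

Let $\Sigma^s$ be the domain of $H^{s/2}$. Let $X^s$ be the domain of $(H-\partial_Z^2-\partial_\theta^2)^{s/2}$ among square-integrable functions of $(\mathbf r,Z,\theta)$ that are $2\pi$-periodic in $\theta$. We use two published facts about the Sobolev spaces $W^{s,2}$:

- For $s\ge0$, the $\Sigma^s$ norm is equivalent to $\|f\|_{W^{s,2}}+\|r^sf\|_2$ [18].
- For $0\le s<7/3$, one has $\|F(f)\|_{W^{s,2}}\le C(\sup|f|)^{4/3}\|f\|_{W^{s,2}}$ on $\mathbb R^d$ [19].

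With a cutoff in $\theta$, they give

$$\|F(U)\|_{X^s}\le C(\sup|U|)^{4/3}\|U\|_{X^s},\qquad 0\le s\le 9/4.\tag{11}$$

Functions in $X^s$ with $s>2$ are bounded and continuous. Functions in $X^{9/4}$ of the form $V$ have slices $a_\pm(Z)$ bounded in $\Sigma^{3/2}$.

Let $\Pi$ project on the harmonics $e^{\pm i\theta}$. Then Eq. (9) reads

$$i\partial_tV=LV+\Pi F(V),\qquad L=K-\partial_\theta\partial_Z.$$

The group $e^{-itL}$ is unitary on every $X^s$. By Eq. (11), for short times the Duhamel map preserves a ball of $X^{9/4}$ and contracts it in the $X^0$ metric. This gives a unique local solution. By Gronwall's inequality it continues as long as $\sup|V|$ stays bounded.

**Lemma 1.** The solution of Eq. (9) exists for all times. With $\mathcal Df=(\mathbf rf,\nabla_\perp f)$, it satisfies

$$\|a_\pm\|_\infty+\|\mathcal Da_\pm\|_{18/7}+\|\mathcal Da_\pm\|_2\le C\tag{12}$$

for all $Z$ and $0\le t\le T$. The constant depends only on $T$ and on a bound for $\|\phi\|_{\Sigma^2}$, and not on $\chi$.

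*Proof.* The Mehler kernel of $e^{-itK}$ has modulus $1/(2\pi|\sin t|)$. Interpolation with unitarity gives

$$\|e^{-itK}f\|_q\le C|\sin t|^{-(1-2/q)}\|f\|_{q'},\qquad q\ge2,\quad 1/q+1/q'=1.$$

The oscillator flow only rotates position and momentum into each other. So the same estimate holds with $\mathcal De^{-itK}f$ on the left and $\mathcal Df$ on the right.

Write $a=(a_+,a_-)$. Hölder's inequality gives

$$\|F_\pm\|_{6/5}\le C\|a\|_2^{4/3}\|a\|_6,\qquad \|\mathcal DF_\pm\|_{18/11}\le C\|a\|_6^{4/3}\|\mathcal Da\|_{18/7}.$$

The quantities $M_1=\sup_Z\|a\|_6$ and $M_2=\sup_Z\|\mathcal Da\|_{18/7}$ are finite while the solution exists, because the $\Sigma^{3/2}$ norm controls both. Duhamel's formula along each slice and Eq. (10) yield

$$M_1(t)\le C+C\int_0^t\frac{M_1(\sigma)\,d\sigma}{|\sin(t-\sigma)|^{2/3}},\qquad M_2(t)\le C+C\int_0^t\frac{M_1^{4/3}(\sigma)M_2(\sigma)\,d\sigma}{|\sin(t-\sigma)|^{2/9}}.$$

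Both kernels are locally integrable. Gronwall's inequality therefore bounds $M_1$, and then $M_2$. The Gagliardo-Nirenberg inequality

$$\|f\|_\infty\le C\|f\|_2^{2/11}\|\nabla_\perp f\|_{18/7}^{9/11}\tag{13}$$

bounds $\|a\|_\infty$, so the solution is global. Finally $\|\mathcal DF_\pm\|_2\le C\|\mathcal Da\|_2$, and Gronwall's inequality bounds the last term of Eq. (12). ∎

**Lemma 2.** Fix $\mu_\perp$, $\chi$ and $T$. For large $k$ and $0\le t\le T$, the solution of Eqs. (2) and (4) satisfies

$$\big|e^{i(k^2/2+\mu_\perp)t}\psi-a_+(r,Z,t)e^{ikz}-a_-(r,Z,t)e^{-ikz}\big|\le Ck^{-1/9}\tag{14}$$

at every point. The same bound holds in the norm $\|\cdot\|_2$ at every $z$.

*Proof.* Let $U$ solve

$$i\partial_tU=(k^2B+L_k)U+F(U),\qquad U(0)=V(0),$$

where $B=-\frac12(\partial_\theta^2+1)$ and $L_k=L-\partial_Z^2/2k^2$. Then $e^{-i(k^2/2+\mu_\perp)t}U(\mathbf r,z/k,kz,t)$ solves Eqs. (2) and (4). It equals $\psi$, since bounded square-integrable solutions are unique by Gronwall's inequality.

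The group $S_k(t)=e^{-it(k^2B+L_k)}$ is unitary on every $X^s$. As long as $\sup|U-V|\le1$ and $t\le T$, Eq. (11) therefore bounds $\|U\|_{X^{9/4}}$ uniformly in $k$. With $S(t)=e^{-itL}$,

$$\begin{aligned}U-V={}&(S_k-S)(t)V(0)-i\int_0^t(S_k-S)(t-\sigma)\,\Pi F(V)\,d\sigma\\&-i\int_0^tS_k(t-\sigma)(1-\Pi)F(V)\,d\sigma-i\int_0^tS_k(t-\sigma)[F(U)-F(V)]\,d\sigma .\end{aligned}$$

We estimate the terms in $X^0$.

On the range of $\Pi$ we have $B=0$, so $\|(S_k-S)(t)f\|_{X^0}\le t\|\partial_Z^2f\|_{X^0}/2k^2$. The first two terms are thus $O(k^{-2})$.

On the range of $1-\Pi$ we have $\|B^{-1}\|\le2$. The function $e^{-i(t-\sigma)L_k}F(V(\sigma))$ has a $\sigma$ derivative bounded in $X^0$, because $F(V)$ is bounded in $X^2$ and $\partial_\sigma V$ in $X^0$. Integrating the factor $e^{-i(t-\sigma)k^2B}$ by parts shows that the third term is $O(k^{-2})$.

The last term is at most $C\int_0^t\|U-V\|_{X^0}d\sigma$. Hence $\|U-V\|_{X^0}\le Ck^{-2}$.

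Interpolation with the $X^{9/4}$ bound gives $\|U-V\|_{X^{17/8}}\le Ck^{-1/9}$, and this norm controls both norms in the statement. For large $k$ it also keeps $\sup|U-V|$ below $1/2$, so the estimate extends up to $T$. ∎

The envelopes are uniformly continuous in $Z$, so the cross term in $|\psi|^2$ averages out over a fringe. Equations (10) and (14) then prove Eq. (6).

### B. Counting the rings

Define the imbalance

$$D(r,Z,t)=|a_+|^2-|a_-|^2 .$$

At a given time, call $Z$ *active* if $D$ takes both signs on an interval of radii in which $a_+$ and $a_-$ have no common zero.

**Lemma 3.** A compact interval $J$ of active points is filled. The rings lie in the corresponding intervals of radii.

*Proof.* Fix $Z_0\in J$ and freeze the envelopes at $Z_0$. The ratio $D/(|a_+|^2+|a_-|^2)$ is continuous on the interval of radii. We can therefore choose a subinterval $[r_1,r_2]$, with $r_1>0$, on which its modulus is below 1 and at whose ends its signs are opposite.

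On this subinterval $a_+/a_-=\varrho(r)e^{i\vartheta(r)}$, with $\varrho>0$ and $\vartheta$ continuous. The frozen field is

$$v=a_-e^{-ikz}\big[1+\varrho\,e^{i(2kz+\vartheta)}\big].$$

Consider the cells between consecutive bright fringes,

$$r_1\le r\le r_2,\qquad 2\pi j\le2kz+\vartheta(r)\le2\pi(j+1),\qquad j\in\mathbb Z.$$

The prefactor of $v$ has no zero in a cell, so it does not wind. On the two curved sides the bracket is positive. On the side $r=r_i$ it runs once around a circle of center 1 and radius $\varrho(r_i)$. Exactly one of these two circles encloses the origin.

Thus $v$ winds by $\pm2\pi$ around each cell, with the sign fixed by that of $D(r_1)$. Moreover $|v|\ge d>0$ on the cell boundary, with $d$ independent of $j$ and $k$.

By continuity of the envelopes and Eq. (14), $e^{i(k^2/2+\mu_\perp)t}\psi$ differs from $v$ by less than $d$ for large $k$ and for $Z$ in a $k$-independent neighborhood of $Z_0$. So $\psi$ has the same winding around every cell in that neighborhood.

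By compactness, $J$ splits into finitely many intervals, each inside one such neighborhood. The cells have spacing $\pi/k$ and axial extent $O(1/k)$, so only $O(1)$ of them are lost at each endpoint. This proves Eq. (5). ∎

Inside the box, Eq. (10) gives $\int D=0$ at all times. Every slice of the box is therefore active unless $D\equiv0$ in it or the two envelopes share a zero. We now exclude these degeneracies in the three cases of the theorem.

### C. Birth of the rings

Take $t\le1$, and follow the slice of $a_+$ that arrives at $(Z,t)$. Its initial amplitude is $\alpha=\chi(t-Z)$. At time $\sigma$ it meets the slice of $a_-$ with initial amplitude $\beta(\sigma)=\chi(2\sigma+Z-t)$. Write $a_+=\alpha\phi+h$. By Eq. (3),

$$h(\sigma)=-i\int_0^\sigma e^{-i(\sigma-\sigma')K}\big[F_+-\alpha\phi^{7/3}\big]\,d\sigma'.\tag{15}$$

Lemma 1 gives $\|h\|_{\Sigma^1}\le Ct$, and the same holds for every slice of both clouds. Hence $F_+=\alpha g(\alpha,\beta)\phi^{7/3}+O(t)$ in $L^2$. Since $\phi^{7/3}\in\Sigma^2$,

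$$h(\sigma)=-i\alpha\gamma(\sigma)\phi^{7/3}+O(t^2),\qquad \gamma(\sigma)=\int_0^\sigma[g(\alpha,\beta(\sigma'))-1]\,d\sigma',$$

in $L^2$, with errors uniform in $\chi$ and $Z$.

Let $f(\mathbf r)$ be real and smooth with compact support. The transverse continuity equation gives

$$\begin{aligned}\frac{d}{d\sigma}\int f|a_+|^2&=\int\nabla_\perp f\cdot\mathrm{Im}(\bar a_+\nabla_\perp a_+)\\&=-\alpha\int(\mathrm{Im}\,h)\big(\phi\nabla_\perp^2f+2\nabla_\perp\phi\cdot\nabla_\perp f\big)+O(t^2)\\&=\alpha^2\gamma(\sigma)\int f\,\nabla_\perp^2P+O(t^2).\end{aligned}\tag{16}$$

The last step uses $2\phi^{7/3}\nabla_\perp\phi=\frac35\nabla_\perp\phi^{10/3}$ and integration by parts.

Now suppose $\chi(t-Z)=\chi(t+Z)=\alpha>0$. We integrate Eq. (16) and subtract the mirror formula for $a_-$. The terms describing the evolution of each slice on its own cancel, which leaves

$$\int fD=\alpha^2\big[I(\tau_+)-I(\tau_-)\big]\int f\,\nabla_\perp^2P+O(t^3),\tag{17}$$

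$$I(\tau)=\int_0^\tau(\tau-\sigma)\big[g(\alpha,\chi(2\sigma))-g(\alpha,0)\big]\,d\sigma .$$

Here $\tau_\pm=(t\pm Z)/2$ is the time that each slice has spent inside the other cloud.

By mirror symmetry we may take $Z>0$. There are two cases.

- For flat-topped clouds and $Z\le t-\delta$, we have $\alpha=1$, $I'\ge0$, and $I''=\kappa-1$ on $[\tau_-,\tau_+]$. Hence $I(\tau_+)-I(\tau_-)\ge\frac12(\kappa-1)Z^2$.
- For bell-shaped clouds at $t=\Lambda$, scaling and Eq. (8) show that $I(\tau_+)-I(\tau_-)$ is $t^2$ times a fixed positive continuous function of $Z/t\in(0,1)$.

On the intervals of part (i), $\alpha$ is thus bounded below, and the coefficient in Eq. (17) is at least $ct^2$ with $c>0$.

Choose two nonzero functions $f\ge0$, supported just inside and just outside $r=r_*$, where $\nabla_\perp^2P$ is negative and positive respectively. For small $t$, Eq. (17) shows that $D<0$ somewhere in $(r_*-\epsilon,r_*)$ and $D>0$ somewhere in $(r_*,r_*+\epsilon)$. By Eqs. (12) and (13), $\|a_\pm-\alpha\phi\|_\infty\le Ct^{2/11}$, so neither envelope vanishes in between. Lemma 3 now proves part (i).

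For sharp edges, Eq. (17) says that, in the weak sense,

$$D\simeq\tfrac12(\kappa-1)\,tZ\,\nabla_\perp^2P.\tag{18}$$

The mechanism is as follows. A slice that enters the other cloud feels extra repulsion and starts to expand. Of two slices that meet at $Z\ne0$, one has been expanding for longer, so their profiles cross. The crossing circle carries one vortex ring per fringe. No noise or exponential growth is involved.

At these early times $\psi$ is close to a multiple of $\phi\cos kz$, so the rings stay near the fixed planes $z=(j+\frac12)\pi/k$. The ring region grows by creation of new rings at the fronts.

It remains to justify the statements about $r_*$. The function $rP'$ vanishes at $r=0$, and it is negative somewhere because $P>0$ decays. It cannot be nonincreasing from there on, since $P$ would then become negative. So $\nabla_\perp^2P=(rP')'/r$ is negative at some radius and positive at a larger one. It is analytic for $r>0$, because $\phi>0$ solves an analytic ordinary differential equation. Its zeros are therefore isolated, and $r_*$ exists.

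For Eq. (7), put $\phi^2=\mu_\perp^{3/2}\rho(\mathbf y)$ with $\mathbf y=\mathbf r/R_\perp$. Then $\rho$ minimizes

$$\int\Big[\frac{|\nabla\sqrt\rho|^2}{4\mu_\perp^2}+(y^2-1)\rho+\tfrac35\rho^{5/3}\Big]d^2y.$$

The TF profile $\rho_0=(1-y^2)_+^{3/2}$ has a finite gradient term. Using it as a trial function gives

$$\int\big[\tfrac35\rho^{5/3}-\tfrac35\rho_0^{5/3}-\rho_0^{2/3}(\rho-\rho_0)\big]d^2y\le C\mu_\perp^{-2}.$$

By uniform convexity, $\rho\to\rho_0$ in $L^{5/3}$. Hence, as distributions in the unit disc,

$$\nabla_y^2\rho^{5/3}\to5(5y^2-2)\sqrt{1-y^2}.$$

Testing on both sides of $y=\sqrt{2/5}$ proves Eq. (7).

### D. Rings behind the fronts

A slice at the front of one cloud always meets unperturbed gas of the other. We therefore consider

$$i\partial_tw=Kw+g(|w|,\phi)\,w,\qquad w(0)=\phi.\tag{19}$$

The proof of Lemma 1, with $a_-$ frozen at $\phi$, gives a unique solution in $\Sigma^2$ for all real $t$. It conserves $\|w\|_2$ and the energy $\int[\bar wKw+G(|w|,\phi)]$.

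Suppose $|w(t)|\equiv\phi$, and write $w(t)=\phi\,\omega$ with $|\omega|=1$. Energy conservation gives $\int\phi^2|\nabla_\perp\omega|^2=0$, so $\omega$ is constant. Equation (19) is autonomous and invariant under constant phases. The times at which $|w|\equiv\phi$ therefore form a closed subgroup of $\mathbb R$.

This subgroup is not all of $\mathbb R$, because the calculation (16) applied to $w$ gives

$$\int f(|w|^2-\phi^2)=\tfrac12(\kappa-1)t^2\int f\,\nabla_\perp^2P+O(t^3).$$

So it is either $t_r\mathbb Z$ with $t_r>0$, or $\{0\}$, in which case we set $t_r=\infty$. At any other time, $|w|^2-\phi^2$ is nonzero and has zero integral. It then takes both signs on a compact interval of radii.

Fix such a time $t>0$, and let $t-\eta\le Z\le t-\delta$. The slice of $a_+$ that arrives at $(Z,t)$ starts from $\phi$. Each slice of $a_-$ that it meets at a time $\sigma\ge\eta$ also started from $\phi$.

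By Eqs. (3) and (10), that slice of $a_-$ stayed equal to $\phi$ until it reached the right-moving cloud. This happened a time $(t-Z)/2\le\eta/2$ earlier. The analog of Eq. (15) thus gives $\|a_--\phi\|_2\le C\eta$ for $\eta\le\sigma\le t$. For $\sigma<\eta$ the difference is bounded.

Comparing Eqs. (9) and (19) by Gronwall's inequality, we obtain

$$\|a_+(Z,t)-w(t)\|_2+\|a_-(Z,t)-\phi\|_2\le C\eta,$$

with $C$ independent of $\chi$. By Eqs. (12) and (13), both differences are $O(\eta^{2/11})$ uniformly in $r$. For small $\eta$, the imbalance $D$ therefore takes both signs on the interval found above, and $a_-\ne0$ there. Lemma 3 and mirror symmetry prove part (ii).

### E. Tight confinement

Multiplying Eq. (3) by $\phi$ gives

$$\int\phi(H-1)\phi+\int\phi^{10/3}=(\mu_\perp-1)\nu.$$

As $\mu_\perp\to1$, the spectral gap of $H$ forces $\phi/\sqrt\nu\to u_0=\pi^{-1/2}e^{-r^2/2}$ in $\Sigma^1$, and then $\nu\to0$. Equation (3) improves the convergence to $\Sigma^2$.

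The fields $a_\pm/\sqrt\nu$ obey Eq. (9) with the nonlinearity multiplied by $\nu^{2/3}$. Lemma 1 holds for them uniformly, and by Eq. (15) each of their slices stays within $O(\nu^{2/3})$ of its initial value. Inserting this into Eq. (15) gives

$$\frac{a_\pm-\phi}{\sqrt\nu}=-i(\kappa-1)\nu^{2/3}\int_0^{\tau_\pm}e^{-i\sigma(H-1)}u_0^{7/3}\,d\sigma+o(\nu^{2/3})$$

in $L^2$, uniformly on $J$, as $\mu_\perp\to1$ and $\delta\to0$.

The radial eigenfunctions of $H-1$ are $u_0L_j(r^2)$, with Laguerre polynomials $L_j$ and eigenvalues $2j$. The Laguerre generating function gives

$$u_0^{4/3}=\tfrac35\pi^{-2/3}\sum_{j\ge0}(2/5)^jL_j(r^2).$$

Using $\cos2j\tau_+-\cos2j\tau_-=-2\sin jt\,\sin jZ$, we find in $L^1$

$$D=-\frac65(\kappa-1)\Big(\frac\nu\pi\Big)^{5/3}e^{-r^2}\sum_{j\ge1}\frac{(2/5)^j}{j}\,\sin jt\,\sin jZ\;L_j(r^2)+o(\nu^{5/3}).\tag{20}$$

The leading term has zero integral. It is not identically zero when $\sin t\,\sin Z\ne0$, because its $j=1$ coefficient does not vanish. Since $J$ is compact, its positive and negative parts both have mass at least $c\nu^{5/3}$ inside one fixed disc.

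Hence $D$ takes both signs in that disc. By Eq. (13), $a_\pm/\sqrt\nu\to u_0$ uniformly, so the envelopes have no zero there. Lemma 3 proves part (iii), and the theorem follows.

The same argument places rings near each radius at which the series in Eq. (20) changes sign. As a check, for small $t$ and $Z$ the series sums to $\frac{10}9tZ(1-\frac53r^2)e^{-2r^2/3}$. This reproduces Eq. (18), with $r_*=\sqrt{3/5}$. Rings thus form even in waveguides so tight that a single dark soliton is not expected to snake [20].

## IV. Conclusion

We have proved that a fast collision of two vortex-free clouds creates vortex rings in the 3D order-parameter equation. At early times there is asymptotically at least one ring per fringe, for every interaction strength. Their birth radius does not depend on the axial shape of the clouds, and it tends to $\sqrt{2/5}\,R_\perp$ in the TF limit. At later times, apart from at most one arithmetic progression, the rings reach the density fronts. For fast collisions this turns the numerical picture of Ref. [8] into a theorem. It also shows that unequal radial expansion of the two clouds is enough to create the rings.

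The result has three limits:

- We take $k\to\infty$ first and give no numerical threshold for $k$. The release from rest studied in Refs. [4,8], and the front speed of $0.24v_F$ found for it in Ref. [8], lie outside this limit.
- For strong interaction and late times, we have excluded the degeneracies of Sec. III B only in a layer behind each front.
- The theorem concerns Eq. (1), which omits pair breaking. In a real Fermi gas at such speeds, pair breaking will compete with the mechanism found here.
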